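\documentclass[letterpaper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}_1}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Tracy--Widom asymptotics for the polymer with gamma-distributed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

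\begin{abstract}
\noindent We determine, up to absolute constants, the Kolmogorov distance between the optimally rescaled free energy of the strict-weak polymer and the GUE Tracy--Widom law. For an $m\times n$ rectangle and gamma weights of parameter $\gamma$ it is of order $1\wedge\Lambda^{-2/3}$, where $\Lambda=(m\wedge n)/(1+\gamma n/m)^2$. In particular, the limit theorem of O'Connell--Ortmann and Corwin--Sepp\"al\"ainen--Shen holds at every temperature and in every direction. When the parameters vary, Tracy--Widom fluctuations occur if and only if $\Lambda\to\infty$. The proof rests on a determinantal formula for the Laplace transform which is valid on circles of any radius.
\end{abstract}

\section{Introduction}

Let $\Phi_{m,n}$ consist of the paths $\phi=\{(1,j_1),\ldots,(m,j_m)\}$ with $1\le j_1\le\cdots\le j_m\le n$. Attach to the sites independent weights $g_{ij}$ with density $x^{\gamma-1}e^{-x}/\Gamma(\gamma)$, and put
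$$Z=Z_{m,n}=\sum_{\phi\in\Phi_{m,n}}\prod_{(i,j)\in\phi}g_{ij}.$$
This model, due to Sepp\"al\"ainen, is known as the strict-weak polymer. O'Connell and Ortmann \cite{oo} proved that $\ln Z_{m,n}$ has Tracy--Widom fluctuations in the direction $m/n=\alpha$ provided that $\gamma$ is small enough. Independently, Corwin, Sepp\"al\"ainen and Shen \cite{css} proved this for each $\gamma$ provided that $\alpha$ is large enough. We know of no later work that removes these restrictions. For the log-gamma polymer, the corresponding restriction in \cite{bcr} was removed by Krishnan and Quastel \cite{kq} on the diagonal, including the intermediate disorder regime, and by Barraquand, Corwin and Dimitrov \cite{bcd} for slopes bounded away from $0$ and $\infty$. A limit theorem for general weights in very thin rectangles is given in \cite{abc}.

Here we treat all values of $m$, $n$ and $\gamma$ at once, and find both the exact range of validity of the limit theorem and its exact rate. Since $Z_{1,n}$ is itself a gamma variable, we assume $m\ge2$. Write $\psi$ for the digamma function, $\gE$ for Euler's constant and $F=F_{\rm GUE}$ for the Tracy--Widom distribution function.

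\begin{thm}\label{main}
For $m\ge2$, $n\ge1$ and $\gamma>0$ set $h=m+n-1$,
$$\mu=\inf_{z>0}\big[h\psi(z+\gamma)-n\psi(z)\big],\qquad \Lambda=\frac{m\wedge n}{(1+\gamma n/m)^2}.$$
The infimum is attained at a unique point $\theta$, and $\sigma^3:=\frac12[h\psi''(\theta+\gamma)-n\psi''(\theta)]$ is positive. There are absolute constants $c,C>0$ such that
\begin{equation}\label{upper}
\sup_{r\in\rr}\left|\pp\left\{\frac{\ln Z_{m,n}-\mu+\gE}{\sigma}\le r\right\}-F(r)\right|\le C\Lambda^{-2/3}
\end{equation}
and, for every $a\in\rr$ and $b>0$,
\begin{equation}\label{lower}
\sup_{r\in\rr}\left|\pp\left\{\frac{\ln Z_{m,n}-a}{b}\le r\right\}-F(r)\right|\ge c\,\big(1\wedge\Lambda^{-2/3}\big).
\end{equation}
\end{thm}

Thus, along any sequence of parameters, some affine image of $\ln Z_{m,n}$ converges in law to $F$ if and only if $\Lambda\to\infty$. For fixed $\gamma$ this means that $n\to\infty$ and $m/n^{2/3}\to\infty$. For $m$ and $n$ large and comparable it means that $\gamma=o(\sqrt n)$, which is the intermediate disorder threshold of \cite{akq}. Since $\mu/n$, $\theta$ and $\sigma^3/n$ are smooth functions of $h/n$, we also obtain the theorem of \cite{oo,css} (with the constants as written in \cite{css}) without restrictions.

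\begin{cor}
Fix any $\gamma,\alpha>0$ and let $m=\alpha n+o(n^{1/3})$. Let $\mu_\alpha$ be the minimum over $z>0$ of $(1+\alpha)\psi(z+\gamma)-\psi(z)$, and let $\bar g$ be the second derivative of this function at its minimiser. Then
$$\lim_{n\to\infty}\pp\left\{\frac{\ln Z_{m,n}-n\mu_\alpha}{n^{1/3}}\le r\right\}=F\big((\bar g/2)^{-1/3}r\big).$$
\end{cor}

As $\gamma\to0$, the variable $-\gamma\ln Z_{m,n}$ converges in law to the smallest eigenvalue of a Laguerre unitary ensemble \cite{oo}, and $\Lambda\to m\wedge n$. So Theorem \ref{main} is a positive temperature counterpart of the $n^{-2/3}$ rates known in random matrix theory \cite{choup,ma,born}. As in that setting, the correction of order $\Lambda^{-1/3}$ vanishes by symmetry.

The restrictions in \cite{oo,css} arise because their Fredholm determinant lives on a contour of width less than one, which cannot reach the critical point $\theta$ when $\theta$ is large. In \cite{bcf,kq,bcd} the contour is opened out to infinity, at the cost of some residues. For the present model the integrand grows super-exponentially to the left, so we keep the contour closed. On its right-hand part we use the usual Mellin--Barnes kernel, with residues as in \cite{bcf}. On its left-hand part we use a kernel of Cauchy type. Borodin and Corwin \cite{bc} introduced these two types of kernel in separate formulas; the new point is that they can be combined on one contour.

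We prove this formula in Section \ref{sec:FD}. Section \ref{sec:asy} derives from it a second order expansion of the law of $\ln Z$, which gives \eqref{upper}. The lower bound \eqref{lower} is proved in Section \ref{sec:low}, and two lemmas are postponed to Section \ref{sec:proofs}. Throughout, $c$ and $C$ are positive absolute constants which may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{Fredholm determinant representation}\label{sec:FD}

For $s\ne0$ with $|\arg s|<\pi$ define
$$G_s(z)=s^{-z}\frac{\Gamma(z)^n}{\Gamma(z+\gamma)^h},\qquad q(z)=\frac{G_s(z)}{G_s(z+1)}=s\,\frac{(z+\gamma)^h}{z^n}$$
and
\begin{equation}\label{K}
K(v,v')=\sum_{j=1}^{p}(-1)^j\frac{q(v)\cdots q(v+j-1)}{v+j-v'}+\frac1{2\pi i}\int_{x_0+i\rr}\frac{\pi}{\sin\pi(v-w)}\frac{G_s(v)}{G_s(w)}\frac{dw}{w-v'}.
\end{equation}
Here $x_0>\max(0,\Re v,\Re v')$, $x_0-\Re v\notin\zz$ and $p=\lfloor x_0-\Re v\rfloor$. The integral converges by Stirling's formula, and by the residue theorem $K$ does not depend on $x_0$. It is analytic unless $-v\in\zz_{\ge0}$ or $v'-v\in\zz_{\ge1}$, and
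\begin{equation}\label{rec}
K(v,v')=-q(v)\Big[\frac1{v+1-v'}+K(v+1,v')\Big].
\end{equation}
Kernels on contours act by integration against $dv'/2\pi i$. Let $C_R$ be the positively oriented circle $|v|=R$. Our starting point is the following result of \cite[Theorem 1.7]{css} and \cite[Sections 3 and 4]{oo}: for small $R$,
\begin{equation}\label{small}
\cL(s):=\det(I+K)_{L^2(C_R)}\quad\text{equals}\quad\ee e^{-sZ}\quad\text{when }\Re s>0 .
\end{equation}
The function $\cL$ is analytic for $|\arg s|<\pi$.

For $R>1/2$ the circles $C_R$ and $C_R+1$ cross, and we need a slightly more general determinant. Let $\Sigma$ be a finite disjoint union of circular arcs and segments. Decompose $L^2(\Sigma)$ according to the strips $k/2\le\Re v<(k+1)/2$, $k\in\zz$. Let $\cN$ be the algebra of bounded operators which map the functions on each strip to functions supported on strips strictly to its left. Its elements are nilpotent. Let $\cS$ be the trace class. For $A\in\cN+\cS$ choose $A_+\in\cN$ with $A-A_+\in\cS$, and set
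$$\Det(I+A)=\det\big((I+A_+)^{-1}(I+A)\big).$$
This is independent of $A_+$, because $\det(I+B)=1$ for nilpotent $B\in\cS$. It extends $\det$, and it is multiplicative because $\det$ is multiplicative and invariant under conjugation.

\begin{prop}\label{hybrid}
For every $R>0$ we have $\cL(s)=\Det(I+K^R)_{L^2(C_R)}$, where
$$K^R(v,v')=\begin{cases}K(v,v'),&\Re v\ge-\frac12,\\[2pt] -q(v)/(v+1-v'),&\Re v<-\frac12.\end{cases}$$
\end{prop}

We prove this by cutting vertical slabs off the disc until its width is less than one.

\paragraph{Step 1:} We record two bounds for the kernel $1/(v-v')$, acting between circular arcs or segments $\Sigma'$ and $\Sigma$ which meet in finitely many points.
\begin{enumerate}[(a)]
\item Its operator norm is at most $C$. This follows from the $L^2$ boundedness of the Riesz projections and Carleson's embedding theorem \cite{garnett}, since arc length on a circle or line is a Carleson measure with an absolute constant.
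\item If $\Re(v-v')\ge\frac12$ on $\Sigma\times\Sigma'$, its trace norm is at most $C(|\Sigma||\Sigma'|)^{1/2}$. Indeed, it equals $\int_0^\infty e^{-tv}e^{tv'}dt$, an integral of rank one kernels.
\end{enumerate}

\paragraph{Step 2:} Consider the convex regions $\Omega=\{|v|<R,\ a<\Re v<b\}$, starting from the whole disc. We first increase $a$ to $-\frac12$, and then decrease $b$ to $\frac14$, avoiding $\frac12+\zz$. We do this in finitely many moves, each of which removes a slab $B$ of width less than $\frac12$. Note that $0\notin\overline B$. For $v,v'\in\overline\Omega$ put
$$K^\Omega(v,v')=-\frac{q(v)}{v+1-v'}\ \text{ if }v+1\in\Omega,\qquad K^\Omega(v,v')=K(v,v')\ \text{ otherwise}.$$
The second case occurs only for $\Re v\ge-\frac12$. On the boundary of the whole disc this is $K^R$.

On all contours used below, $K^\Omega\in\cN+\cS$. To see this, choose $x_0$ in \eqref{K} from two fixed large values, according to $v$, so that $x_0-\Re v$ stays away from $\zz$. The integral is then a convergent integral of rank one operators. The remaining terms are bounded by (a). By (b) they are trace class on those pairs of strips for which $v'$ is not in a strip to the right of $v$.

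\paragraph{Step 3:} Let $\Omega'$ be obtained from $\Omega$ by one move. We claim that
\begin{equation}\label{move}
\Det(I+K^\Omega)_{L^2(\partial\Omega)}=\Det(I+K^{\Omega'})_{L^2(\partial\Omega')}.
\end{equation}
On the left we may replace $\partial\Omega$ by the disjoint union of $\partial\Omega'$ and $\partial B$. This adds two oppositely oriented copies of the cut. The operator sees only the difference of the two new components of a function, and it returns equal components, so the determinant is unchanged.

Write $K_{11},K_{12},K_{21},K_{22}$ for the blocks of $K^\Omega$ on $L^2(\partial\Omega')\oplus L^2(\partial B)$. The images of $K_{21}$ and $K_{22}$ consist of functions analytic near $\overline B$. Indeed, the kernel for $v\in\partial B$ is $K(v,v')$ if $B$ is on the right. If $B$ is on the left it is $-q(v)/(v+1-v')$, with $v+1\in\Omega'$. (When the cut is at $\Re v=-\frac12$, the translates of its endpoints lie on $\partial\Omega'$. We then apply $K_{21}$ to the dense set of functions vanishing near these two points, which suffices by boundedness.)

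Since $B$ has width less than $\frac12$, the block $K_{22}$ is trace class and its kernel is analytic in $v'\in\overline B$. Cauchy's theorem gives $K_{22}^2=0$ and $K_{22}K_{21}=0$. Block triangular factorisation therefore shows that the left-hand side of \eqref{move} equals $\Det(I+K_{11}-K_{12}K_{21})$.

\paragraph{Step 4:} It remains to identify this Schur complement. Let $v\in\partial\Omega'$. Apart from finitely many $v$, there are two cases.

If $v+1\notin\overline B$, then $K^\Omega(v,\cdot)$ is analytic on $\overline B$. This is clear if $v+1\in\Omega'$, and otherwise convexity gives $v+j\notin\overline\Omega$ for all $j\ge1$. So this row of $K_{12}K_{21}$ vanishes, and $K^\Omega(v,\cdot)=K^{\Omega'}(v,\cdot)$.

If $v+1\in B$, then $B$ is on the right. Cauchy's formula gives $K_{12}K_{21}(v,v')=q(v)K(v+1,v')$. By \eqref{rec}, the row of $K_{11}-K_{12}K_{21}$ is $K(v,\cdot)=K^{\Omega'}(v,\cdot)$.

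This proves \eqref{move}. The last region has width less than one. On its closure the kernel is $K$, which is analytic except at $v=0$. We may therefore shrink the boundary to a small circle in the Fredholm series, and \eqref{small} completes the proof. \qed

\section{Asymptotics}\label{sec:asy}

Set
$$H(z)=n\ln\frac{\Gamma(z)}{\Gamma(\theta)}-h\ln\frac{\Gamma(z+\gamma)}{\Gamma(\theta+\gamma)}+\mu(z-\theta),\qquad N=\frac{\sigma\theta}{1+\theta},\qquad\delta=\frac1\sigma .$$
Note that $\delta\le(1\wedge\theta)/N$. The next two lemmas are proved in Section \ref{sec:proofs}.

\begin{lem}\label{lem:par}
The point $\theta$ exists and is unique, $\sigma>0$, and $N^3\asymp\Lambda$. There is a probability measure $\lambda$ on $[0,\infty)$ such that, away from $\theta+u\in(-\infty,0]$,
\begin{equation}\label{mix}
H'(\theta+u)=-\sigma^3u^2\int\Big(1+\frac u{\theta+\kappa}\Big)^{-2}\lambda(d\kappa).
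\end{equation}
The numbers $a_j=\int(\sigma(\theta+\kappa))^{-j}\lambda(d\kappa)$ satisfy $a_1\ge c/(\sigma\theta)$ and $a_1^2\ge\frac23a_2$.
\end{lem}

Clearly $a_j\le N^{-j}$, so \eqref{mix} gives, for $|u|\le N/2$,
\begin{equation}\label{taylor}
H(\theta+\delta u)=-\frac{u^3}3+\frac{a_1}2u^4-\frac{3a_2}5u^5+O(N^{-3}|u|^6).
\end{equation}
From now on in this section $N$ exceeds a large absolute constant. We use the circle $\cC=C_{\theta-\delta}$.

\begin{lem}\label{lem:H}
\begin{enumerate}[(i)]
\item If $v\in\cC$ and $\Re v\ge-\frac12$, then $\Re H(v)\le C-c\sigma^2|v-\theta|^2$.
\item If $w=\theta+t\delta+iy$ with $t\in\{1,3\}$, then $\Re H(w)\ge-C+c\sigma^2\theta^2\ln(1+y^2/\theta^2)$.
\item Suppose that either $z\in\cC$ and $\Re z<-\frac12$, or else $z=v+j$ with $v$ as in (i), $j\in\zz_{\ge0}$ and $\Re z+1\le\theta+3\delta$. Then $\theta\ge\frac14$ and
$$\Re[H(z)-H(z+1)]\le-cN^2(1+\theta).$$
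\end{enumerate}
\end{lem}

For a polynomial $p(v,w)$ and $r\in\rr$, let $A[p]$ be the operator on $L^2(0,\infty)$ with kernel
$$A[p](x,x')=\frac1{(2\pi i)^2}\int_{-1+i\rr}dv\int_{1+i\rr}dw\;\frac{p(v,w)}{w-v}\,e^{-v^3/3+w^3/3+(x+r)v-(x'+r)w}.$$
As an integral of rank one operators it has trace norm at most $C_pe^{2r_-}$, where $r_-=\max(-r,0)$. The operator $A=A[1]$ is the Airy operator: $0\le A<I$ and $F(r)=\det(I-A)$ \cite{tw}. Also $\tr A\ge c\,r_-^{3/2}$.

For $E\in\cS$ expand $\det(I-A-E)=F+P_1(E)+P_2(E)+\cdots$ in homogeneous terms. With $Y=(I-A)^{-1}E$,
$$P_1(E)=-F\tr Y,\qquad P_2(E)=\tfrac12F\big[(\tr Y)^2-\tr Y^2\big].$$
If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $A$, then expansion in exterior powers gives
\begin{equation}\label{Pk}
|P_k(E)|\le\frac{\|E\|_1^k}{k!}\prod_{j>k}(1-\lambda_j)\le\frac{(e\|E\|_1)^k}{k!}\,e^{-c\,r_-^{3/2}}.
\end{equation}
Define
$$\Psi_1=\tfrac18P_1\big(A[(v^4-w^4)^2]\big)+\tfrac14P_2\big(A[v^4-w^4]\big),\qquad\Psi_2=-\tfrac35P_1\big(A[v^5-w^5]\big).$$
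Since $\partial_rA=A[v-w]$ has rank one, $F'=P_1(A[v-w])>0$ and $F''=P_1(A[(v-w)^2])$. By \eqref{Pk}, each of $F,F',F'',\Psi_1,\Psi_2$ is bounded by $Ce^{-c\,r_-^{3/2}}$.

\begin{prop}\label{prop:LT}
Uniformly for real $r\ge-(\ln N)^{3/4}$ and complex $\tau$ with $|\Im\tau|\le\frac{3\pi}4$ and $|\tau|\le20\ln N$,
$$\cL(e^{-\mu-\sigma r-\tau})=F+\frac\tau\sigma F'+\Big(\frac{\tau^2}2+\frac{\pi^2}6\Big)\frac{F''}{\sigma^2}+a_1^2\Psi_1+a_2\Psi_2+O\Big(\frac{(1+|\tau|)^3}{N^3}\Big),$$
where the functions on the right are evaluated at $r$.
\end{prop}

\begin{proof}
Apply Proposition \ref{hybrid} on $\cC$. In \eqref{K} take $x_0=\theta+\delta$ if $\theta+\delta-\Re v$ is at distance at least $\delta$ from $\zz$, and $x_0=\theta+3\delta$ otherwise. In both cases $x_0-\Re v$ is at distance at least $\delta$ from $\zz$. Write the kernel as $K_{\rm int}+K_{\rm res}$, where $K_{\rm int}$ is the integral term on the rows $\Re v\ge-\frac12$.

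\emph{The residues.} We have $|q(z)|=\exp\Re[H(z)-H(z+1)-\sigma r-\tau]$. By Lemma \ref{lem:H}(iii), $K_{\rm res}=0$ unless $\theta\ge\frac14$, and then $\sigma\le5N$. Each factor $q$ occurring in $K_{\rm res}$ is therefore at most $e^{-cN^2(1+\theta)}$ in modulus. There are at most $C(1+\theta)$ strips, so (a) and (b) give
$$K_{\rm res}=K_++K_0,\qquad K_+\in\cN,\qquad\|K_+\|+\|K_0\|_1\le e^{-cN^2}.$$

\emph{The integral term.} Replace $v,v',w$ by $\theta+\delta v$, $\theta+\delta v'$, $\theta+\delta w$. Then $K_{\rm int}(v,v')=\frac1{2\pi i}\int S(v,w)\,dw/(w-v')$, where $\Re w\in\{1,3\}$ and
$$S(v,w)=\frac{\pi\delta}{\sin\pi\delta(v-w)}\exp\big\{H(\theta+\delta v)-H(\theta+\delta w)+(r+\delta\tau)(v-w)\big\}.$$
The first factor is at most $Ce^{-\pi\delta|\Im(v-w)|}$ in modulus, which absorbs the effect of $\Im\tau$. On the rescaled circle $2\le\Re(w-v)\le4+|v|^2/N$. Hence Lemma \ref{lem:H}(i),(ii) and $\sigma\theta\ge N$ give
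\begin{equation}\label{S}
|S(v,w)|\le Ce^{4r_-}e^{-c|v|^2}\big(1+(\Im w)^2/N^2\big)^{-cN^2}.
\end{equation}
Writing $1/(w-v')=\int_0^\infty e^{-xw}e^{xv'}dx$ factorises $K_{\rm int}=UV$ through $L^2(0,\infty)$. The operator $V$, with kernel $e^{xv'}$, has norm at most $C$ by Carleson's embedding theorem. The operator $U$ is an integral over $w$ of rank one operators, and $\|U\|_1\le Ce^{4r_-}=N^{o(1)}$ by \eqref{S}. Now
$$\cL=\det\big(I+UV+(I+K_+)^{-1}(K_0-K_+UV)\big).$$
The inequality $|\det(I+B)-\det(I+B')|\le\|B-B'\|_1e^{1+\|B\|_1+\|B'\|_1}$ then yields
$$\cL=\det(I+VU)+O(e^{-cN^2}),\qquad VU(x,x')=\frac1{(2\pi i)^2}\iint S(v,w)e^{xv-x'w}\,dw\,dv .$$

\emph{Local expansion.} The rank one kernels $e^{xv-x'w}$ have trace norm at most $\frac12$. By \eqref{S} we may restrict to $|v|,|w|\le N^{1/10}$, at a cost of $O(N^{-3})$ in trace norm. In this range $\Re w=1$. We move the remaining $v$-arc to the line $\Re v=-1$; the two short connecting segments are negligible by \eqref{taylor}. On the two lines $|e^{-v^3/3+w^3/3}|$ has Gaussian decay. Expanding the sine and using \eqref{taylor}, we get
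$$VU=-A-A[p_1]-A[p_2]+O\big(N^{-3}(1+|\tau|)^3e^{Cr_-}\big)$$
in trace norm, where
$$p_1=\frac{a_1}2(v^4-w^4)+\frac\tau\sigma(v-w),\qquad p_2=\frac{p_1^2}2-\frac{3a_2}5(v^5-w^5)+\frac{\pi^2}{6\sigma^2}(v-w)^2 .$$
The trace norm of $VU+A$ is $O(N^{-1}(1+|\tau|)e^{Cr_-})=o(1)$. So by \eqref{Pk} and its polarised form,
$$\cL=F+P_1(A[p_1])+P_1(A[p_2])+P_2(A[p_1])+O\big(N^{-3}(1+|\tau|)^3\big).$$
Transposition of kernels corresponds to $(v,w)\mapsto(-w,-v)$. Thus $A$ and $A[v-w]$ are symmetric, while $A[v^4-w^4]$ and $A[(v^4-w^4)(v-w)]$ are antisymmetric. All terms linear in $a_1$ therefore vanish, and the remaining terms are those stated.
\end{proof}

We now invert the Laplace transform.

\begin{thm}\label{edge}
Uniformly in $r\in\rr$,
$$\pp\{\ln Z\le\mu-\gE+\sigma r\}=F(r)+a_1^2\Psi_1(r)+a_2\Psi_2(r)+\frac{\pi^2}{12\sigma^2}F''(r)+O(N^{-3}).$$
\end{thm}

\begin{proof}
The explicit terms on the right are $O(N^{-3})$ for $r\le-(\ln N)^{3/4}$. By monotonicity we may therefore assume $r\ge-(\ln N)^{3/4}$.

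We use a contour form of the Post--Widder inversion. Let $k=\lceil N^{10}\rceil$ and
$$J(f)=\frac1{2\pi i}\oint(1-\zeta/k)^{-k}f(\zeta)\,\frac{d\zeta}\zeta,$$
the integral being taken clockwise around the region $\{1\le|\zeta|\le3k,\ |\arg\zeta|\le\frac{3\pi}4\}$. If $f$ is analytic there, $J(f)$ is the coefficient of $t^{k-1}$ in $f(k(1-t))/(1-t)$. Let $\Gamma_k$ be an independent gamma variable with parameter $k$. Since $\pp\{\Gamma_k\ge y\}=e^{-y}\sum_{j<k}y^j/j!$, we obtain, for $z>0$,
$$J\big(\cL(\zeta/z)\big)=\pp\{Z\le z\Gamma_k/k\},\qquad J(\zeta^a)=\frac{k^a\,\Gamma(k-a)}{\Gamma(k)\Gamma(1-a)}.$$
The factor $|1-\zeta/k|^{-k}$ is at most $2^{-k}$ on the outer arc and at most $C(1+|\zeta|)^{-2}$ on the rest of the contour. So $|J(f)|\le C$ whenever $|f|\le(1+|\ln\zeta|)^3$.

Take $\ln z=\mu-\gE+\sigma r\pm N^{-3}$ and apply Proposition \ref{prop:LT} with $\tau=-\gE\pm N^{-3}-\ln\zeta$. From $e^{\gE a}/\Gamma(1-a)=1-\pi^2a^2/12+O(a^3)$ we get
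$$J(1)=1,\qquad J(\tau)=O(N^{-3}),\qquad J(\tau^2)=-\pi^2/6+O(N^{-3}).$$
For either sign, $\pp\{Z\le z\Gamma_k/k\}$ thus has the claimed expansion. Finally $\pp\{|\ln(\Gamma_k/k)|>N^{-3}\}\le CN^{-4}$ by Chebyshev's inequality, so the two choices of sign bracket the desired probability up to this error.
\end{proof}

Since $a_1^2$, $a_2$ and $\sigma^{-2}$ are at most $N^{-2}\asymp\Lambda^{-2/3}$, this proves \eqref{upper} for large $\Lambda$. For bounded $\Lambda$ it holds after increasing $C$.

\section{The lower bound}\label{sec:low}

Suppose that \eqref{lower} fails. Then there is a sequence of parameters and normalisations along which its left-hand side is $o(1\wedge\Lambda^{-2/3})$. We pass to subsequences freely, and may assume that $\Lambda$ tends to infinity or is bounded. Let $\chi$ have distribution function $F$. We use the tail estimates \cite{bbd}
\begin{equation}\label{tails}
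\ln\pp\{\chi\le-t\}\sim-t^3/12,\qquad\ln\pp\{\chi>t\}=-\tfrac43t^{3/2}+O(\ln t)\qquad(t\to\infty).
\end{equation}

\subsection{The case $\Lambda\to\infty$}

There are $a',b'$ such that the probability in Theorem \ref{edge} equals $F(a'+b'r)+o(N^{-2})$. Taking $r=0,1$ and using $F'>0$, we find $a'=O(N^{-2})$ and $b'=1+O(N^{-2})$. Along a subsequence
$$N^2\big(a_1^2,\ a_2,\ \pi^2/(12\sigma^2)\big)\longrightarrow(\beta_1,\beta_2,\beta_3),$$
and for some real $\beta_4,\beta_5$
\begin{equation}\label{lin}
\beta_1\Psi_1+\beta_2\Psi_2+\beta_3F''=(\beta_4+\beta_5r)F'\quad\text{on }\rr .
\end{equation}
By Lemma \ref{lem:par}, $\beta_1\ge\frac23\beta_2\ge0$. Also $\beta_1+\beta_3>0$, because $N\asymp\sigma\wedge\sigma\theta$.

Now let $r\to+\infty$. In $A[p]$ move the contours to $v=-\sqrt r+i\xi$ and $w=\sqrt r+i\eta$. Then $\|A[p]\|_1$ is at most a power of $r$ times $e^{-4r^{3/2}/3}$. So $P_1(A[p])=-\tr A[p]$ and $P_2(A[p])=0$, up to errors $O(e^{-2r^{3/2}})$. Moreover
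$$\tr A[p]=\frac{e^{-4r^{3/2}/3}}{4\pi^2}\iint\frac{p(v,w)}{(w-v)^2}\,e^{-\sqrt r(\xi^2+\eta^2)+i(\xi^3-\eta^3)/3}\,d\xi\,d\eta .$$
Here $\xi$ and $\eta$ are of order $r^{-1/4}$, and $v^4-w^4=-4ir^{3/2}(\xi+\eta)+O(r^{1/2})$ on this scale. By Laplace's method,
$$\frac{\tr A[p]}{\tr A}\sim-2\sqrt r,\quad4r,\quad-2r^{5/2},\quad-16r^{5/2}$$
for $p=v-w$, $(v-w)^2$, $v^5-w^5$, $(v^4-w^4)^2$ respectively. Consequently
$$F''\sim-2\sqrt r\,F',\qquad\Psi_1\sim r^2F',\qquad\Psi_2\sim-\tfrac35r^2F' .$$
So \eqref{lin} forces $\beta_1=\frac35\beta_2$. As $\frac35<\frac23$, this gives $\beta_1=\beta_2=0$. Then \eqref{lin} forces $\beta_3=0$, a contradiction.

\subsection{The case of bounded $\Lambda$}

Here $(\ln Z-a)/b$ converges in law to $\chi$. One of the following three cases holds along a subsequence.

In the first two we find an affine image $Y$ of $\ln Z$ which is tight and satisfies $\liminf\pp\{Y\le-t\}\ge c_1e^{-C_1t^2}$ for $t\ge1$, with constants depending on the sequence. Tightness implies that every limit point of $Y$ has the form $a_0+b_0\chi$ with $b_0\ge0$. This contradicts \eqref{tails}.

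\paragraph{Case I: $m$ is constant and $\beta=n\gamma$ is bounded.} Take $Y=\beta\ln Z$. We have $Z\le\prod_i\sum_jg_{ij}$, a product of $m$ independent gamma variables with parameter $\beta$. If $n\ge m$, restrict $j_i$ to the $i$th of $m$ consecutive blocks of length $\lfloor n/m\rfloor$. If $n<m$, keep a single path. This bounds $Z$ below by a similar product with parameter in $[\beta/2m,\beta]$. So $Y$ is tight. A gamma variable with parameter $\beta$ is less than $e^{-t/\beta}$ with probability at least $e^{-1-t}/\Gamma(1+\beta)$, which gives the lower tail.

\paragraph{Case II: $n$ is constant, and $m\to\infty$ or $\gamma\to\infty$.} Put
$$Y=\frac{\ln Z-\ln|\Phi_{m,n}|-m\psi(\gamma)}{\sqrt{m\psi'(\gamma)}},\qquad S_\phi=\sum_{(i,j)\in\phi}\frac{\ln g_{ij}-\psi(\gamma)}{\sqrt{m\psi'(\gamma)}},$$
so that $\min S_\phi\le Y\le\max S_\phi$. Each $S_\phi$ is a sum of increments of $n$ independent normalised random walks, so $Y$ is tight by Kolmogorov's inequality. The standardised variables $\ln g_{ij}$ have fourth moments bounded uniformly in $\gamma$. The walks therefore converge to Brownian motions if $m\to\infty$. If $m$ is constant and $\gamma\to\infty$, they converge to Gaussian walks. Adding drift $-t$ to all the limiting walks lowers $\max S_\phi$ by $t$, and the Cameron--Martin formula gives the lower tail.

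\paragraph{Case III: $n\to\infty$, and Case I fails.} Put
$$z_0=\gamma(n-1)/m,\qquad V=m(n-1)/h\asymp m\wedge n,\qquad T=V/z_0^2 .$$
Then $z_0\to\infty$: either $m$ is constant and $n\gamma\to\infty$, or $m\wedge n\to\infty$ while $\Lambda$ is bounded. Hence $T\asymp\Lambda$ is bounded. Let $\hat Z=Z/\ee Z$, where $\ee Z=\binom h{n-1}\gamma^m$. The moment formula of \cite[Section 5]{css} reads
\begin{equation}\label{mom}
\ee\hat Z^k=\oint\!\cdots\!\oint\prod_{i<j}\Big(1+\frac1{z_i-z_j-1}\Big)\prod_{j=1}^k\varpi(dz_j),\qquad\varpi(dz)=\frac{(z+\gamma)^h}{z^n\,\ee Z}\frac{dz}{2\pi i},
\end{equation}
where the $z_i$ contour encloses $0$ and $z_j+1$ for $j>i$. We take the circles $|z_j|=z_0+2(k-j)$. On these $\varpi$ has total mass one and $|z_i-z_j-1|\ge\frac12|z_i-z_j|\ge1$. In the rest of this section constants may depend on $k$ and on the sequence.

Let $f(z)=(z+\gamma)^hz^{1-n}$. Then $(\ln f)'(z_0)=0$, $(\ln f)''(z_0)=T$, and $(\ln f)''\le T$ on $[z_0,\infty)$. By Stirling's formula $f(z_0)/\ee Z\asymp\sqrt V$, and this ratio is asymptotic to $\sqrt{2\pi V}$ if $V\to\infty$. On our circles
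$$|f(Re^{i\varphi})|\le f(R)\exp\Big\{-\frac{2hR\gamma}{(R+\gamma)^2}\sin^2\frac\varphi2\Big\},\qquad\frac{hR\gamma}{(R+\gamma)^2}\asymp V .$$
In terms of the arc length $y=R\varphi$, $|\varphi|\le\pi$, this gives
\begin{equation}\label{gauss}
|\varpi(dz)|\le C\sqrt T\,e^{-cTy^2}dy .
\end{equation}

\emph{Suppose first that $T\to T_0>0$.} Put $z_j=z_0+u_j$. Since $(\ln f)'''=O(T/z_0)$ for bounded $u_j$, the measure $\varpi$ converges to $\sqrt{2\pi T_0}\,e^{T_0u^2/2}du/2\pi i$ on vertical lines. By \eqref{gauss} and dominated convergence, \eqref{mom} converges to the corresponding integral $M_k$. This is the formula for the $k$th moment of $\mathcal Z(T_0,0)/\ee\mathcal Z(T_0,0)$, where $\mathcal Z$ solves the stochastic heat equation with delta initial data \cite[Section 6.2]{bc}. The two-sided moment bound of Corwin and Ghosal \cite[Lemma 4.1]{cg} implies
$$\ln M_k=T_0k^3/24+k\ln k+O(k)\qquad(k\to\infty).$$
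All moments of $\hat Z$ are bounded, so a subsequential limit $\hat Z_\infty$ has moments $M_k$. In particular it is positive with positive probability. By convergence of types, $\ln\hat Z_\infty$ has the law of $a_0+b_0\chi$ for some $a_0$ and $b_0\ge0$. Then \eqref{tails} gives $\ln M_k=b_0^3k^3/12+O(k)$, a contradiction.

\emph{Suppose finally that $T\to0$.} Expand the product in \eqref{mom} as a sum over graphs on $\{1,\ldots,k\}$. The weight of a graph factorises over its components and does not depend on the choice of nested contours. Hence the $k$th cumulant of $\hat Z$ is the sum over connected graphs. Bound the edges outside a spanning tree by $1$, and integrate out leaves one at a time using \eqref{gauss}. This bounds the $k$th cumulant by $C(\sqrt T\ln(1/T))^{k-1}$, which is $o(T^{k/4})$ for $k\ge3$.

Next we bound the variance from below. Let $p_{ij}$ be the probability that a uniformly chosen path contains $(i,j)$. Then $\operatorname{Cov}(\hat Z,g_{ij})=p_{ij}$, so Bessel's inequality gives $\operatorname{Var}\hat Z\ge\gamma^{-1}\sum p_{ij}^2$. For a uniform path, $j_i-1$ is beta-binomial with parameters $(n-1;i,m+1-i)$, and its variance is at most $Cn(m+n)/m\asymp n^2/V$. The inequalities of Chebyshev and Cauchy--Schwarz give $\sum_jp_{ij}^2\ge c\sqrt V/n$. Therefore
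$$\operatorname{Var}\hat Z\ge c\,\frac{m\sqrt V}{\gamma n}\ge c\sqrt T .$$
So $(\hat Z-1)/\sqrt{\operatorname{Var}\hat Z}$ converges to a standard Gaussian. Since $\operatorname{Var}\hat Z\to0$, so does $\ln\hat Z/\sqrt{\operatorname{Var}\hat Z}$. But $\chi$ is not Gaussian. This contradiction completes the proof of \eqref{lower}. \qed

\section{Proof of Lemmas}\label{sec:proofs}

Throughout this section $X=\theta+\kappa$. For a point $z=x+iy$ we write $u=z-\theta$ and $d=\theta-x$.

\subsection{Proof of Lemma \ref{lem:par}}

We have $\psi'(x)=\int_0^\infty e^{-xt}\varphi(t)\,dt$ with $\varphi(t)=t/(1-e^{-t})\asymp1+t$, and $(\ln\varphi)'$ decreases from $\frac12$ to $0$. Integration by parts shows that $x\psi'(x)$ is decreasing and $(x-\frac12)\psi'(x)$ is increasing. Let $\ell=-\psi''/\psi'$. From the series for $\psi'$ we get $\ell(x)\le2/x$, so $x^2\psi'(x)$ is increasing. Also $-\ell'(x)$ is the variance of the density proportional to $e^{-xt}\varphi(t)$, so $-\ell'(x)\asymp x^{-2}$.

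It follows that $\psi'(x)/\psi'(x+\gamma)$ decreases strictly from $\infty$ to $1$. The minimiser $\theta$ is therefore the unique solution of
$$n\psi'(\theta)=h\psi'(\theta+\gamma).$$
The three monotonicity properties above give
\begin{equation}\label{ratio}
\frac{\theta+\gamma}\theta\le\frac hn\le\frac{(\theta+\gamma)^2}{\theta^2},\qquad\frac{\gamma n}{m-1}\le\theta\le\frac{\gamma n}{m-1}+\frac12 .
\end{equation}
Thus $\gamma/(\theta+\gamma)\asymp(m-1)/h$ and $1+\theta\asymp1+\gamma n/m$. Furthermore
\begin{equation}\label{sig}
\sigma^3=\tfrac12n\psi'(\theta)\big[\ell(\theta)-\ell(\theta+\gamma)\big]\asymp\frac{n(1+\theta)}{\theta^3}\,\frac\gamma{\theta+\gamma}\asymp\frac{(m\wedge n)(1+\theta)}{\theta^3},
\end{equation}
which gives $N^3\asymp\Lambda$.

Let $\nu_0$ put mass $n/(\theta+k)^2$ at $k$, and let $\nu_1$ put mass $h/(\theta+\gamma+k)^2$ at $\gamma+k$, for $k\in\zz_{\ge0}$. Their total masses agree, and $h\psi'(\theta+\gamma+k)\ge n\psi'(\theta+k)$ for every $k$. So $\nu_1$ stochastically dominates the translate of $\nu_0$ by $\gamma$, and
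\begin{equation}\label{rho}
\rho(\kappa):=(\nu_1-\nu_0)\big((\kappa,\infty)\big)\ge\nu_0\big((\kappa-\gamma,\kappa]\big)\ge0 .
\end{equation}
We use repeatedly that $\int f\,d(\nu_1-\nu_0)=\int_0^\infty f'\rho\,d\kappa$. Taking $f=-1/X$ shows that $\lambda(d\kappa)=\sigma^{-3}\rho(\kappa)X^{-2}d\kappa$ is a probability measure. The series for $\psi$ gives
$$H'(z)=u^2\int\frac{(\nu_1-\nu_0)(d\kappa)}{z+\kappa}=-u^2\int_0^\infty\frac{\rho(\kappa)\,d\kappa}{(z+\kappa)^2},$$
which is \eqref{mix}.

By \eqref{rho} and \eqref{sig}, each atom $k\le5\theta$ of $\nu_0$ contributes at least $c/(1+\theta)$ to the $\lambda$-mass of $[k,k+\gamma\wedge\theta]$. Summing over $k\le\theta$, and then over $\theta\le k\le5\theta$, we find
\begin{equation}\label{mass}
\lambda([0,2\theta])\ge c,\qquad\text{and}\qquad\lambda([\theta,6\theta])\ge c\ \text{ if }\theta\ge\tfrac14 .
\end{equation}
The first bound gives $a_1\ge c/(\sigma\theta)$.

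Finally let $f(t)=(n-he^{-\gamma t})\varphi(t)e^{-\theta t}$, which has integral zero. Let $Q(t)=\int_t^\infty f$ and $Q_j=\int_0^\infty t^jQ(t)\,dt$. Then
$$\int_0^\infty\rho X^{-2-j}d\kappa=\frac1{j+1}\int X^{-1-j}d(\nu_0-\nu_1)=\frac{Q_j}{(j+2)!},$$
so $a_1^2/a_2=\frac43Q_1^2/(Q_0Q_2)$. The function $f$ changes sign once, at a point $t_0$, and $|f|$ is log-concave on each side of $t_0$. We have $Q=\int_0^t|f|$ for $t\le t_0$ and $Q=\int_t^\infty|f|$ for $t\ge t_0$. So $Q$ is log-concave on each side of $t_0$, and hence on $(0,\infty)$ since it is $C^1$. Every log-concave function on $(0,\infty)$ satisfies $Q_0Q_2\le2Q_1^2$ \cite{kpb}. Thus $a_1^2\ge\frac23a_2$. \qed

\subsection{Proof of Lemma \ref{lem:H}}

By symmetry we take $y\ge0$.

\paragraph{Part (i).} Let $v=x+iy$ with $|v|\le\theta$, and put
$$\xi=1-\frac{|v+\kappa|^2}{X^2}=\frac{2d}X-\frac{|u|^2}{X^2}=\frac{2d\kappa+\theta^2-|v|^2}{X^2}\in[0,1],$$
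$$E(\kappa)=\tfrac12X^2\big[-\ln(1-\xi)-\xi\big].$$
The product formula for $\Gamma$ gives $\Re H(v)=-\int(E-\frac12|u|^2)\,d(\nu_1-\nu_0)$. As the total masses agree,
\begin{equation}\label{ReH}
\Re H(v)=-\int E\,d(\nu_1-\nu_0).
\end{equation}
Differentiation shows that $-\ln(1-\xi)-\xi\ge3\xi^2/(6-4\xi)$ on $[0,1)$. Thus $E\ge E_0:=3X^2\xi^2/(12-8\xi)$. Inserting this in $E'=2E/X+\frac12X^2\xi\xi'/(1-\xi)$ and simplifying, we obtain
\begin{equation}\label{Eprime}
E'\ge\frac{\xi W}{2X(1-\xi)(3-2\xi)}=\frac{2WE_0}{3X^3\xi(1-\xi)},\qquad W=3y^2-d^2+\frac{|u|^4}{X^2}.
\end{equation}
For $v\in\cC$ we have $d\ge\delta$ and $\theta^2-|v|^2\ge\theta\delta$, so $X\xi\ge\delta$. Hence
\begin{equation}\label{Epos}
E'\ge\frac{\delta W}{6X^2}\qquad\text{whenever }W\ge0 .
\end{equation}

\emph{Case I: $x\ge-\theta/3$.} If $y\le10\delta$ then $|u|\le C\delta$, and the claim follows from \eqref{taylor}. Otherwise let $R=\theta-\delta$. We have $(R-x)/y=\sqrt{(R-x)/(R+x)}\le1.5$, so $d\le1.6y$. Therefore $W\ge c|u|^2$ for all $\kappa$. By \eqref{ReH} and \eqref{Epos},
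$$\Re H(v)\le-c\delta|u|^2\int\rho X^{-2}d\kappa=-c\sigma^2|u|^2 .$$

\emph{Case II: $-\frac12\le x<-\theta/3$.} Now $\theta<\frac32$. Put $b=-x$ and
$$\tilde E(\kappa)=E(\kappa)-E(0)-\frac{\delta\theta\kappa}{24X},\qquad\omega(\kappa)=\tilde E(\kappa)\,\frac{X-1}X .$$
We shall show that
\begin{equation}\label{claim}
\tilde E\ge0\text{ on }[0,\infty),\qquad\omega\text{ is nondecreasing on }[1,\infty).
\end{equation}
Granting this, and using $\tilde E(0)=0$, we have
$$\int\tilde E\,d\nu_1\ge\sum_{k\ge1}\frac{h\,\omega(\gamma+k)}{(\theta+\gamma+k-1)(\theta+\gamma+k)}\ge\sum_{k\ge1}\frac{n\,\omega(k)}{(\theta+k-1)(\theta+k)}=\int\tilde E\,d\nu_0 .$$
The middle inequality follows by summation by parts. Indeed, the weights telescope, and their tails satisfy $h/(\theta+\gamma+j)\ge n/(\theta+j)$ for $j\ge0$ by \eqref{ratio}. Then \eqref{ReH} gives $\Re H(v)\le-\frac1{24}\delta\theta^2\int\rho X^{-2}d\kappa=-\sigma^2\theta^2/24$, which suffices since $|u|\le2\theta$.

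We turn to \eqref{claim}. Here $|u|^2=2d\theta-(\theta^2-|v|^2)\ge\frac52\theta^2$. For $\kappa\le\theta/2$ it follows that $W\ge|u|^2(|u|^2/X^2-1)\ge\theta^2/4$, so $\tilde E'\ge0$ by \eqref{Epos}. For $\kappa\ge\theta/2$ we have $E\ge X^2\xi^2/4\ge\theta^2/9$, while $E-\tilde E\le C\delta\theta$. Thus $\tilde E\ge(1-C/N)E\ge0$ there.

The function $\omega$ is nondecreasing if $\tilde E'\ge-\tilde E/(X(X-1))$. By the last estimates, it is enough to prove $E'\ge-\frac9{10}E/(X(X-1))$ for $\kappa\ge1$. By \eqref{Eprime} and $E_0\le E$, this follows from
\begin{equation}\label{key}
-2W(X-1)\le\tfrac9{10}\cdot3X^2\xi(1-\xi)\qquad(\kappa\ge1).
\end{equation}
Replace $v$ by the point with the same real part on the circle $|v|=\theta$. This changes $|u|^2$ by $O(\theta\delta)$, and so changes each side of \eqref{key} by $O(\theta\delta\kappa)$. The right-hand side is at least $c\theta\kappa$, since $1-\xi\ge(\kappa-\frac12)^2/X^2\ge\frac1{25}$. It therefore suffices to prove \eqref{key} for $|v|=\theta$, with $\frac56$ in place of $\frac9{10}$.

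On this circle $X^2\xi=2d\kappa$, $X^2(1-\xi)\ge(\kappa-b)^2$ and $W=-2dB/X^2$, where
$$B=\eta\kappa(\kappa+2\theta)-3\theta^3,\qquad\eta=2b-\theta .$$
So we need to show
\begin{equation}\label{poly}
4B(X-1)\le5\kappa(\kappa-b)^2\qquad\text{for }\kappa\ge1,\ 0<b\le\theta\wedge\tfrac12 .
\end{equation}
We may assume $B>0$, so that $0<\eta\le b$. Write $\theta=\tau b$ and $\kappa=tb$, with $1\le\tau\le2\le t$. Since $\tau^3\ge3\tau-2$,
$$B\le\eta b^2(t^2+2\tau t-3\tau^3)\le\eta b^2(t^2+2\tau t-9\tau+6)\le\tfrac52\eta b^2t(t-1)=\tfrac52\eta\kappa(\kappa-b).$$
The third inequality is linear in $\tau$. At $\tau=1$ it reads $(t-1)(t+3)\le\frac52t(t-1)$, and at $\tau=2$ it reads $3t^2-13t+24\ge0$; both hold. Finally $X-1\le\kappa-\eta$ because $2b\le1$, and $\eta(\kappa-\eta)\le b(\kappa-b)$ because $\eta\le b\le\kappa/2$. Hence $4B(X-1)\le10b\kappa(\kappa-b)^2$, which gives \eqref{poly}.

\paragraph{Part (ii).} By \eqref{mix}, $H(\theta+t\delta)\ge-t^3/3$. With $u=t\delta+iy$,
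$$\partial_y\Re H(\theta+u)=2y\sigma^3\int\frac{X^3(t\delta X+|u|^2)}{|X+u|^4}\,\lambda(d\kappa)\ge c\,y\sigma^2\int\frac{X^2}{X^2+y^2}\,\lambda(d\kappa)\ge\frac{c\,\sigma^2\theta^2y}{\theta^2+y^2}.$$
Here we used $t\delta\le\theta\le X$. Integrating in $y$ gives the claim.

\paragraph{Part (iii).} In the first situation $\theta>\frac12$, and in the second $1\le2\theta+2\delta$. So $\theta\ge\frac14$ and $N^2(1+\theta)\asymp\sigma^2\theta$. Put
$$D(z)=\Re[H(z)-H(z+1)]=h\ln|z+\gamma|-n\ln|z|-\mu .$$

We first show that
\begin{equation}\label{horiz}
\Re H'(z)\ge c\sigma^3|u|^2\qquad\text{on }\cT=\{0\le x,y\le\theta,\ |z|\ge\theta\}.
\end{equation}
By \eqref{mix},
$$\Re H'(z)=\sigma^3\int\frac{X^2\,\big(X(y+d)-|u|^2\big)\big(X(y-d)+|u|^2\big)}{|z+\kappa|^4}\,\lambda(d\kappa).$$
On $\cT$ we have $|u|^2\le\theta(y+d)$, so the first bracket is at least $\kappa|u|$. Also $y^2\ge d(2\theta-d)\ge d^2$. Thus either $y\ge2d$, or $y\ge d\ge2\theta/5$, and in both cases the second bracket is at least $c\theta|u|$. Now \eqref{horiz} follows from \eqref{mass}.

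Suppose that $\Re z\ge0$. Then $\theta\ge1-3\delta$ and $|z|\ge\theta-\delta$, so
$$y^2\ge(\theta-\delta)^2-(\theta-1+3\delta)^2\ge c\theta .$$
The segment $[z,z+1]$ lies in the part of the right half-plane within distance $C\delta$ of $\cT$. There $|H''|\le C\sigma^3|u|$ by \eqref{mix}. So \eqref{horiz} gives $\Re H'\ge c\sigma^3|u|^2-C\sigma^2|u|\ge c\sigma^3\theta$ on the segment, and $D(z)\le-c\sigma^3\theta$.

Suppose now that $\Re z<0$. Then $z\in\cC$, and on $\cC$ the function $D$ increases with the real part. Let $x_*=\theta-1+3\delta$. If $x_*\ge0$, then $D(z)\le D(i(\theta-\delta))$, which has just been bounded. If $x_*<0$, then in both situations $\Re z\le x_*$ and $x_*\ge-\frac12$. Take $z_*\in\cC$ with real part $x_*$. Part (i) applies to $z_*$ and part (ii) applies to $z_*+1$. Hence $D(z)\le D(z_*)\le C-c\sigma^2\theta^2$, as required. \qed

\end{document}
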